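\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Q{\mathcal Q}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Construction}{Construction}
\newtheorem*{NoNumberTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\theoremstyle{definition}
\newtheorem*{Strata}{Strata}
\newtheorem*{Divisors}{Divisors}

\begin{document}

\title[Spin parity by finiteness of area]
{Spin parity of a quadratic differential\\ by finiteness of area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lanneau expresses the parity of the spin structure of a
quadratic differential in terms of the orders of its singularities. In
particular, this parity takes a single value on each stratum.

We give a half-page proof. The sections of the spin structure are the
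meromorphic functions whose fourth power is integrable for the flat
area. This condition descends through the canonical double covering,
and the Riemann--Roch theorem on the base then gives the formula. The
argument has no separate cases and allows poles of any order.
\end{abstract}

\maketitle

\section{Introduction}

The parity of the spin structure is one of the two invariants by which
Kontsevich and Zorich \cite{KZ} classified the components of the strata
of Abelian differentials. A quadratic differential inherits a parity
from its canonical double covering. Lanneau \cite{La} proved that this
parity separates no components, and he computed it. His proof uses
Johnson's identification of the parity with an Arf invariant \cite{Jo}.
It builds a homology basis of the covering, in different ways in the
ramified and unramified cases, finds the winding numbers of the cycles,
makes the basis symplectic, and evaluates the resulting sum. Chen and
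Gendron \cite{CG} later extended the theorem to differentials of any
even order.

The work closest to ours is Beauville's note \cite{Be} on theta
characteristics $\kappa$ invariant under an involution. When the
involution has fixed points, he splits the sections of $\kappa$ into two
eigenspaces, obtains $h^0(\kappa)=h^0(N)+h^1(N)$ for a line bundle $N$
on the quotient, and applies Riemann--Roch \cite[Proposition~2]{Be}. His
note does not discuss quadratic differentials, but it provides the
shortest earlier route to Lanneau's formula that we know, and the plan
of combining eigenspaces with Riemann--Roch is his. To identify the
eigenspaces and see that they are dual, he uses the line bundle attached
to the covering, the formula for the canonical bundle of the covering,
the determinant of a rank two direct image, and the injectivity of
pull-back on Picard groups. Injectivity fails for unramified coverings.
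These are treated separately, and for them both parities occur
\cite[Section~4]{Be}.

In this paper all those steps are replaced by the fact that $|z|^s$ is
integrable near $0\in\mathbb C$ exactly when $s>-2$. The point is to
describe the sections of the spin structure by a condition of finite
area. Such a condition does not see ramification points, so the two
eigenspaces can be read off on the base, in the same way for every
covering. The only substantial theorem used is Riemann--Roch in its
classical form, and it is used once.

\subsection{Background}

Throughout, $M$ is a compact connected Riemann surface of genus $g$. All
functions and differentials are meromorphic, and the zero function or
differential has order $+\infty$ everywhere.

\begin{Strata}
The stratum $\Q(k_1,\dots,k_l)$ consists of the pairs $(M,\psi)$ in
which $\psi$ is a quadratic differential, not the square of a $1$-form,
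with divisor $\dv\psi=\sum k_iP_i$ for distinct points $P_i$. One has
$\sum k_i=4g-4$. In \cite{La} the orders satisfy $k_i\ge-1$; here they
may be any integers.
\end{Strata}

\begin{Divisors}
A divisor $E$ determines a vector space of functions and a vector space
of $1$-forms:
$$
L(E)=\{f:\ \dv f\ge -E\},\qquad \Omega(E)=\{\eta:\ \dv\eta\ge E\}.
$$
\end{Divisors}

\begin{NoNumberTheorem}[Riemann--Roch; see {\cite[Section III.4]{FK}}]
For every divisor $E$ on $M$,
$$
\dim L(E)-\dim\Omega(E)=\deg E-g+1.
$$
\end{NoNumberTheorem}

\subsection{Formulation of the results}

The parity $\Phi(\psi)\in\Z/2$, recalled in section~\ref{s:parity}, is
defined when no $k_i$ is congruent to $2$ modulo $4$. We prove the
following two statements, which for $k_i\ge-1$ are Theorems~1.1 and~1.2
of \cite{La}.

\begin{Theorem}\label{t:constant}
If no $k_i$ is congruent to $2$ modulo $4$, then $\Phi$ is constant on
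$\Q(k_1,\dots,k_l)$.
\end{Theorem}

\begin{Theorem}\label{t:formula}
For such a stratum, let $n_{\pm1}$ count the indices $i$, poles
included, with $k_i\equiv\pm1\pmod4$. Then $4$ divides $n_{+1}-n_{-1}$,
and every $\psi$ in the stratum satisfies
$$
\Phi(\psi)=\frac{|n_{+1}-n_{-1}|}{4}\bmod 2 .
$$
\end{Theorem}

The formula in \cite{La} takes the integer part of this fraction, which
by the divisibility is the same number.

Sections~\ref{s:covering} and~\ref{s:parity} recall the classical
definitions. The proof is in section~\ref{s:invariance}. The Appendix,
on which nothing else depends, gives two further uses of the argument.

\section{Canonical double covering and flat area}
\label{s:covering}

The Riemann surface of $\sqrt\psi$ has the following standard
description; see for instance \cite[Section~2.1]{BCGGM}.

\begin{Construction}[Canonical double covering]
To $(M,\psi)\in\Q(k_1,\dots,k_l)$ one associates a connected, possibly
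ramified, double covering $\pi\colon\tilde M\to M$ with deck involution
$\sigma$, and a $1$-form $\omega$ on $\tilde M$, unique up to sign, such
that
$$
\omega^2=\pi^*\psi,\qquad \sigma^*\omega=-\omega .
$$
Above $P_i$ the order of $\omega$ is $k_i/2$ if $k_i$ is even, and
$k_i+1$ if $k_i$ is odd.
\end{Construction}

A $\sigma$-invariant function on $\tilde M$ is the pull-back of a unique
function on $M$. The same holds for $1$-forms, as one sees on dividing
by the pull-back of a fixed nonzero $1$-form.

The \emph{area} of a quadratic differential $\varphi$, given locally by
$h(z)\,dz^2$ with $z=x+iy$, is the integral of
$|\varphi|=|h|\,dx\,dy$ over the surface. We need two facts about it.
\begin{itemize}
\item[(A)] \emph{If $\varphi$ has order $4a+\varepsilon$ at a point,
with $a\in\Z$ and $\varepsilon\in\{-1,0,1\}$, then its area near that
point is finite if and only if $a\ge0$.} Indeed, in polar coordinates
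the condition is $4a+\varepsilon>-2$.
\item[(B)] \emph{A quadratic differential $\varphi$ on $M$ has finite
area if and only if $\pi^*\varphi$ does.} Indeed, pulling back doubles
the area.
\end{itemize}

\section{Parity of the spin structure}
\label{s:parity}

\subsection{Spin structure of an Abelian differential}

If all the orders of a $1$-form $\omega$ are even, write $\dv\omega=2D$.
The class of $D$ is the \emph{spin structure} of $\omega$, and its
\emph{parity} is
$$
\Phi(\omega)=\dim L(D)\bmod 2 .
$$
This is the definition of \cite{At} and of \cite{La}, where the vector
space $L(D)$ is written $|D|$.

\subsection{Spin structure of a quadratic differential}

By the Construction, the form $\omega$ on $\tilde M$ has only even
orders exactly when no $k_i$ is congruent to $2$ modulo $4$. We assume
this from now on, write $\dv\omega=2D$, and put
$\Phi(\psi)=\Phi(\omega)$.

\section{Invariance of the parity}
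\label{s:invariance}

\subsection{Even and odd sections}

Round each $k_i$ to the nearest multiple of $4$, and define a divisor
$E$ on $M$ by
$$
k_i=4m_i+\varepsilon_i,\qquad \varepsilon_i\in\{-1,0,1\},\qquad
E=\sum m_iP_i .
$$

\begin{Proposition}\label{p:split}
$L(D)\cong L(E)\oplus\Omega(E)$.
\end{Proposition}

\begin{proof}
For a nonzero function $F$ on $\tilde M$, the quadratic differential
$F^4\omega^2$ has divisor $4(\dv F+D)$. Hence, by (A),
\begin{equation}\label{e:area}
F\in L(D)\quad\Longleftrightarrow\quad F^4\omega^2
\text{ has finite area}.
\end{equation}
Since $D$ is $\sigma$-invariant, $L(D)$ is the direct sum of its even
part ($\sigma^*F=F$) and its odd part ($\sigma^*F=-F$). The even
functions on $\tilde M$ are the $F=\pi^*f$, with $f$ a function on $M$.
The odd ones are those for which $F\omega$ is invariant, that is, the
$F=\pi^*\eta/\omega$, with $\eta$ a $1$-form on $M$. We have,
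respectively,
$$
F^4\omega^2=\pi^*(f^4\psi),\qquad F^4\omega^2=\pi^*(\eta^4/\psi).
$$
By \eqref{e:area} and (B), such an $F$ lies in $L(D)$ if and only if
$f^4\psi$, respectively $\eta^4/\psi$, has finite area on $M$. At $P_i$
these two quadratic differentials have orders
$$
4(\ord_{P_i}f+m_i)+\varepsilon_i,\qquad
4(\ord_{P_i}\eta-m_i)-\varepsilon_i ,
$$
and at any other point the same expressions hold with $0$ in place of
$m_i$ and $\varepsilon_i$. By (A), the first has finite area if and only
if $f\in L(E)$, and the second if and only if $\eta\in\Omega(E)$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{t:constant}]
By Proposition~\ref{p:split} and Riemann--Roch, we have modulo $2$
$$
\dim L(D)=\dim L(E)+\dim\Omega(E)\equiv\dim L(E)-\dim\Omega(E)
=\sum m_i-(g-1).
$$
The right-hand side depends only on $k_1,\dots,k_l$.
\end{proof}

\subsection{Explicit formula}

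\begin{proof}[Proof of Theorem~\ref{t:formula}]
As $g-1=\frac14\sum k_i$, the integer just obtained is
$$
\sum m_i-(g-1)=-\frac14\sum\varepsilon_i=\frac{n_{-1}-n_{+1}}4 ,
$$
and it has the same parity as its absolute value.
\end{proof}

\begin{Remark}
The integer $(n_{-1}-n_{+1})/4$ is thus the dimension of the even part
of $L(D)$ minus that of the odd part. In particular
\begin{equation}\label{e:bound}
\dim L(D)\ge|n_{+1}-n_{-1}|/4 .
\end{equation}
\end{Remark}

\appendix

\section{Some applications}

\subsection{Hyperelliptic surfaces}

If $g=0$, then \eqref{e:bound} is an equality. Indeed, one of $L(E)$ and
$\Omega(E)$ must vanish, since otherwise a product $f\eta$ would be a
nonzero holomorphic $1$-form on the sphere.

For example, let $p$ be a polynomial of degree $2h+1\ge3$ with simple
roots. Then $\psi=dz^2/p(z)$ has $2h+1$ simple poles in $\mathbb C$ and
order $2h-3$ at infinity. Its covering is the curve $w^2=p(z)$ of genus
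$h$, with $\omega=dz/w$. Here $n_{-1}-n_{+1}$ equals $2h$ for $h$ even
and $2h+2$ for $h$ odd, so $\dim L(D)=\lfloor(h+1)/2\rfloor$. This
agrees with the parity found in \cite{KZ} for the hyperelliptic
component of $\mathcal H(2h-2)$.

\subsection{Differentials of even order}

Let $r$ be even, and let $\xi$ be an $r$-differential on $M$ with
divisor $\sum k_iP_i$ which is not a power of a differential of lower
order. Its canonical covering $\pi\colon\tilde M\to M$ is connected and
cyclic of degree $r$. It carries a $1$-form $\omega$ with
$\omega^r=\pi^*\xi$, which a generator $\sigma$ of the deck group
multiplies by a primitive $r$th root of unity $\zeta$. Above $P_i$ the
order of $\omega$ is $(k_i+r)/\gcd(k_i,r)-1$
\cite[Section~2.1]{BCGGM}. Assume that $\dv\omega=2D$; equivalently, no
$k_i$ has the same $2$-adic valuation as $r$. Chen and Gendron proved
that $\Phi(\omega)$ is then determined by the $k_i$
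\cite[Theorem~1.2 and Section~5.2]{CG}. The area argument gives their
result in the following form.

\begin{Proposition}
With $\langle x\rangle$ denoting the integer nearest to $x$,
$$
\Phi(\omega)=\frac{r^2}4(g-1)-\sum_{j=1}^{r/2}\sum_{i}
\Bigl\langle\frac{(2j-1)k_i}{2r}\Bigr\rangle\bmod 2 .
$$
\end{Proposition}

\begin{proof}
By the assumption on valuations, $(2j-1)k_i/r$ is never an odd integer.
So the divisors $E_j=\sum_i\langle(2j-1)k_i/(2r)\rangle P_i$ are well
defined for all $j\in\Z$, and $E_{1-j}=-E_j$.

Split $L(D)$ into the eigenspaces $V_j$ of $\sigma^*$ with eigenvalues
$\zeta^{-j}$, where $1-r/2\le j\le r/2$. The functions on $\tilde M$
with eigenvalue $\zeta^{-j}$ are the $F=\pi^*\eta/\omega^j$, with $\eta$
a $j$-differential on $M$. For these, $|F^4\omega^2|$ is the pull-back
of $|\eta|^4|\xi|^{(2-4j)/r}$, which is integrable if and only if
$$
\ord_P\eta>\frac{(2j-1)\ord_P\xi}{2r}-\frac12\qquad\text{for all }P\in M,
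$$
that is, if and only if $\dv\eta\ge E_j$. By \eqref{e:area} we get
$V_j\cong L(jK-E_j)$, where $K$ is a canonical divisor of $M$, and hence
$V_{1-j}\cong L(K-jK+E_j)\cong\Omega(jK-E_j)$. Riemann--Roch gives
$$
\dim V_j-\dim V_{1-j}=(2j-1)(g-1)-\deg E_j .
$$
Summing over $j=1,\dots,r/2$ and reducing modulo $2$ yields the formula.
\end{proof}

\end{document}
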